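\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\ai}{\sqrt{-1}}
\newcommand{\delbar}{{\overline{\partial}}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bI}{\mathbb{I}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp H\"ormander estimates for flat vector bundles via cohomology jump loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\bf Abstract.}
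We determine, up to a uniform factor, the best constant in the $L^2$-estimate for $\delbar$ on $(p,q)$-forms with values in a unitary flat vector bundle of given rank. The base may be any compact complex manifold bimeromorphic to a K\"ahler one. The constant is the reciprocal of the distance to an explicit cohomology jump locus, and every small eigenvalue of the Laplacian is comparable to the squared distance to such a locus. This extends the estimates of Hashimoto and Koike, and Ueda's lemma, to all bidegrees and all ranks with no curvature assumption. We show by examples that the estimates fail on general compact complex manifolds and that the uniform factor has to depend on the rank.
\vskip3mm

\tableofcontents

\section{Introduction}

H\"ormander's method \cite{Hor} turns positivity of curvature into an $L^2$-estimate for the equation $\delbar u=v$. A flat bundle has no positivity to offer, and the constant in the estimate degenerates when the bundle approaches one with more cohomology. The rate of this degeneration governs small divisor problems, such as the linearisation of a neighbourhood of a curve with flat normal bundle \cite{Ueda}.

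Let $X$ be a compact connected complex manifold of dimension $n$ with a Hermitian metric $g$. When $X$ is K\"ahler, Hashimoto and Koike \cite[Theorem 1.1]{HK} proved that
\begin{equation}\label{eq:HK}
\|u\|\le \frac{K}{\dist(F,\bI_X)}\,\|\delbar u\|
\end{equation}
for all smooth sections $u$ of all non-trivial unitary flat line bundles $F$. Here $\bI_X$ is the trivial bundle and $K$ is independent of $F$. This is an $L^2$-form of Ueda's lemma \cite[Lemma 4]{Ueda}. Hashimoto, Koike and Matsumura \cite{HKM} later removed the K\"ahler assumption from (\ref{eq:HK}), and Koike \cite[Proposition 2.9]{Koike} carried Ueda's lemma over to certain singular spaces. All these results concern sections of line bundles. For forms of positive degree, the only estimate of this kind known to us is \cite[Theorem 1.2]{HK}. It treats $(p,0)$-forms when $g$ is Ricci-flat and $F$ is close to $\bI_X$, and the examples in \cite[\S 4.2]{HK} show that it becomes false if any of these restrictions is simply dropped.

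We show that all the restrictions disappear, and that the rank can be arbitrary, once $\bI_X$ is replaced by the appropriate jump locus. Throughout, a \emph{flat bundle} is a Hermitian vector bundle with a flat unitary connection. The isomorphism classes of flat bundles of rank $r$ form the compact space
\[
\cP_r(X)={\rm Hom}(\pi_1(X,*),{\rm U}(r))/{\rm U}(r).
\]
Fix a finite generating set $\mathcal G$ of $\pi_1(X,*)$. For bundles $E,E'$ with monodromies $\rho,\rho'$ we put
\[
\dist(E,E'):=\min_{U\in{\rm U}(r)}\ \max_{\gamma\in\mathcal G}\|\rho(\gamma)-U\rho'(\gamma)U^{-1}\|,
\]
using the operator norm. For $r=1$ this is equivalent to the distance in \cite{HK}. We have $\dist\le 2$, and we set $\dist(E,\emptyset):=2$. With $h^{p,q}(E):=\dim H^{p,q}(X,E)$, define
\[
\chi^{p,q}(E):=\sum_{j=0}^q(-1)^{q-j}h^{p,j}(E),\qquad
Z^{p,q}(E):=\{E'\in\cP_r(X)\mid \chi^{p,q}(E')>\chi^{p,q}(E)\}.
\]
Informally, $Z^{p,q}(E)$ consists of the bundles that have more $\delbar$-closed $(p,q)$-forms than $E$. Our main result is the following.

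\begin{theorem}\label{thm:main_1}
Let $(X,g)$ be a compact Hermitian manifold which is bimeromorphic to a compact K\"ahler manifold, and let $r\ge1$. There is a constant $K>0$ such that the following hold for all $E\in\cP_r(X)$, $0\le p\le n$ and $0\le q\le n-1$.
\begin{enumerate}
\item For every $\delbar$-exact $v\in A^{p,q+1}(X,E)$ there is $u\in A^{p,q}(X,E)$ with $\delbar u=v$ and
\[
\|u\|\le\frac{K}{\dist(E,Z^{p,q}(E))}\,\|v\|.
\]
\item There is a non-zero $\delbar$-exact $v\in A^{p,q+1}(X,E)$ for which every solution of $\delbar u=v$ satisfies
\[
\|u\|\ge\frac{K^{-1}}{\dist(E,Z^{p,q}(E))}\,\|v\|.
\]
\end{enumerate}
\end{theorem}

The distance appearing here is always positive. For a non-trivial flat line bundle $F$ we have $Z^{0,0}(F)=\{\bI_X\}$, so the case $r=1$, $p=q=0$ of (1) is \cite[Theorem 1.1]{HK}. In \S\ref{section:ricci} we recover \cite[Theorem 1.2]{HK} and give a negative answer to the question in \cite[\S 4.2.2]{HK}.

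The same method locates the whole of the small spectrum. Let $\lambda_1^{p,q}(E)\le\lambda_2^{p,q}(E)\le\cdots$ be the eigenvalues of $\Delta=\delbar\,\delbar^*+\delbar^*\delbar$ on $A^{p,q}(X,E)$, with multiplicities and including zero. The cohomology jump loci are
\[
S^{p,q}_k:=\{E\in\cP_r(X)\mid h^{p,q}(E)\ge k\}.
\]

\begin{theorem}\label{thm:main_2}
Let $(X,g)$ and $r$ be as in Theorem \ref{thm:main_1}. There is a constant $K>0$ such that
\[
K^{-1}\,\dist(E,S_k^{p,q})^2\le\min\{1,\lambda^{p,q}_k(E)\}\le K\,\dist(E,S_k^{p,q})^2
\]
for all $E\in\cP_r(X)$, $0\le p,q\le n$ and $k\ge1$.
\end{theorem}

Theorem \ref{thm:main_1} gives a version of Ueda's lemma in every degree and every rank.

\begin{corollary}\label{cor:ueda}
Let $(X,g)$ and $r$ be as in Theorem \ref{thm:main_1}. Let $\{U_j\}$ be a finite cover of $X$ by Stein open sets, each relatively compact in a simply connected coordinate chart, and let $\{U_j^*\}$ be an open cover with $U_j^*\Subset U_j$. There is a constant $K>0$ such that, for all $E\in\cP_r(X)$, $0\le p\le n$ and $0\le q\le n-1$, every bounded \v{C}ech coboundary $\mathfrak f\in\check C^{q+1}(\{U_j\},\Omega^p_X\otimes E)$ can be written as $\mathfrak f=\delta\mathfrak g$ with
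\[
\dist(E,Z^{p,q}(E))\cdot\max_{j_0,\dots,j_q}\ \sup_{U^*_{j_0\cdots j_q}}|\mathfrak g_{j_0\cdots j_q}|
\le K\max_{j_0,\dots,j_{q+1}}\ \sup_{U_{j_0\cdots j_{q+1}}}|\mathfrak f_{j_0\cdots j_{q+1}}|.
\]
For $q=0$ the supremum on the left may be taken over $U_{j_0}$.
\end{corollary}

For line bundles the jump loci are finite unions of torsion translates of subtori \cite{GL,Simpson,Wang2}. Theorem \ref{thm:main_2} therefore has the following consequence.

\begin{corollary}\label{cor:torsion}
Let $(X,g)$ be a compact K\"ahler manifold. There is $c>0$ such that, for every flat line bundle $F$ of finite order $m$, all positive eigenvalues of $\Delta$ on $F$-valued forms are at least $c/m^2$. The same bound holds for the Laplacian on forms on any finite unramified Galois cover of $X$ whose group is abelian of exponent $m$.
\end{corollary}

One might hope that Theorems \ref{thm:main_1} and \ref{thm:main_2} hold on all compact complex manifolds, as (\ref{eq:HK}) does, or with $K$ independent of $r$. Both hopes are false. In every dimension $n\ge2$ there is a nilmanifold on which the best constant for $(1,0)$-forms with values in flat line bundles grows at least like $\dist^{-n}$ (Proposition \ref{prop:nil}). There is also a projective manifold on which no constant works for all ranks, even for $p=q=0$ (Proposition \ref{prop:rank}).

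As in \cite{HK}, we regard nearby flat bundles as perturbations of one operator on a fixed bundle. On a K\"ahler manifold the perturbed complex is homotopy equivalent to a finite-dimensional one whose differential is \emph{linear} in the parameter, and the parameter ranges over a cone. This local picture is due to Green and Lazarsfeld \cite{GL} in rank one, and to Goldman and Millson \cite{GM}, Wang \cite{Wang1} and Budur and Wang \cite{BW} in higher rank; see \cite{CDHP1,CDHP2} for recent analytic treatments. We prove it in the quantitative form that we need, comparing spectra by an argument of Gromov and Shubin \cite{GS}. The new steps are an induction on the dimension of cohomology, which converts linearity at all points into a distance estimate with the optimal exponent, and a spectral gap argument, which separates the bidegrees and passes to bimeromorphic models.

\vskip3mm
{\bf Organisation of the paper. }
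In \S\ref{section:prelim} we compare the distance $\dist$ with norms of connections, collect the facts on spectra that we use, and construct the linear model. Theorems \ref{thm:main_1} and \ref{thm:main_2} and their corollaries are proved in \S\ref{section:proof}. The Ricci-flat case and the two counterexamples occupy \S\ref{section:examples}.

\vskip3mm
{\bf Notation. }
\begin{itemize}
\item $A^{p,q}(X,E)$ is the space of smooth $E$-valued $(p,q)$-forms and $A^\bullet(X,E)$ is the sum of these spaces. The norm $\|\cdot\|$ of a form is its $L^2$-norm.
\item $D=\partial+\delbar$ is the connection of a flat bundle, and $\Delta_D:=DD^*+D^*D$.
\item $\mathfrak u(E)$ is the real bundle of skew-Hermitian endomorphisms of $E$. An endomorphism-valued form acts on forms by wedge product from the left.
\item $\widehat E:=E\oplus\End E$, and $b(E)$ is the total dimension of the de Rham cohomology of $(A^\bullet(X,\widehat E),D)$.
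\item $C$ denotes a positive constant which may change from line to line.
\end{itemize}

\section{Preliminaries}\label{section:prelim}

The rank $r$ is fixed until \S\ref{section:examples}. In \S\S\ref{section:conn}--\ref{section:homotopy}, $(X,g)$ is any compact connected Hermitian manifold.

\subsection{Flat connections and the distance}\label{section:conn}

\begin{lemma}\label{lem:conn}
There are constants $\delta_0,C>0$ with the following properties.
\begin{enumerate}
\item If $D$ and $D+a$ are flat unitary connections on a Hermitian bundle of rank $r$, the distance between their classes in $\cP_r(X)$ is at most $C\|a\|_{C^0}$.
\item If $\dist(E,E')\le\delta_0$ and $D$ is the connection of $E$, then $E'\cong(E,D+a)$ for a smooth $\mathfrak u(E)$-valued $1$-form $a$ with $\|a\|_{C^2}\le C\,\dist(E,E')$. The derivatives of $a$ are taken with $D$ and the Levi-Civita connection.
\end{enumerate}
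\end{lemma}

\begin{proof}
The two parallel transports along a loop of length $l$ differ by at most $l\|a\|_{C^0}$, which gives (1).

For (2), choose monodromies $\rho,\rho'$ which realise the distance. Sections of $E$ are maps $u\colon\widetilde X\to\mathbb C^r$ on the universal cover with $u(\gamma x)=\rho(\gamma)u(x)$, and similarly for $E'$. Fix a compactly supported smooth function $\psi\ge0$ on $\widetilde X$ with $\sum_\gamma\psi(\gamma^{-1}x)=1$, and put
\[
A(x):=\sum_{\gamma\in\pi_1(X,*)}\psi(\gamma^{-1}x)\,\rho'(\gamma)\rho(\gamma)^{-1}.
\]
Then $A(\gamma x)=\rho'(\gamma)A(x)\rho(\gamma)^{-1}$. On a fixed relatively compact open set which maps onto $X$, only finitely many $\gamma$ contribute, so $\|A-1\|_{C^3}\le C\,\dist(E,E')$ there. For small $\delta_0$ the map $f:=A(A^*A)^{-1/2}$ is a unitary isomorphism $E\to E'$ satisfying an estimate of the same form. Take $a:=f^{-1}df$.
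\end{proof}

\subsection{Small eigenvalues}\label{section:small}

We use the truncated square roots
\[
s_k^{p,q}(E):=\min\Big\{1,\sqrt{\lambda_k^{p,q}(E)}\Big\}.
\]
We define $s_k(E)$ in the same way from the $k$-th eigenvalue of $\Delta_D$ on the whole of $A^\bullet(X,\widehat E)$. Thus $s_k(E)=0$ exactly when $b(E)\ge k$.

\begin{lemma}\label{lem:lip}
There is $L\ge1$ such that all the functions $s_k^{p,q}$ and $s_k$ are $L$-Lipschitz on $\cP_r(X)$. There is an integer $N_0$ such that $s_k\equiv1$ for $k>N_0$, and such that for each $E$ at most $N_0$ triples $(p,q,k)$ satisfy $s_k^{p,q}(E)<1$.
\end{lemma}

\begin{proof}
By the min-max principle,
\[
\sqrt{\lambda_k^{p,q}(E)}=\min_{\substack{V\subset A^{p,q}(X,E)\\ \dim V=k}}\ \max_{u\in V\setminus\{0\}}\frac{\|(\delbar+\delbar^*)u\|}{\|u\|}.
\]
Replacing $D$ by $D+a$ changes $\delbar+\delbar^*$ by a bundle map of norm at most $C\|a\|_{C^0}$. By Lemma \ref{lem:conn}, the left hand side thus changes by at most $C\,\dist(E,E')$ between bundles at distance at most $\delta_0$. For more distant bundles the truncated function changes by at most $1\le\dist(E,E')/\delta_0$. The eigenvalues of each $E$ tend to infinity, so the local estimate and the compactness of $\cP_r(X)$ give $N_0$. The argument for $s_k$ is identical, with $D+D^*$ on $\widehat E$.
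\end{proof}

For $t>0$, let $N^{p,q}(E,t)$ be the number of eigenvalues of $\Delta$ on $A^{p,q}(X,E)$ which are at most $t^2$. Let $m^{p,q}(E,t)$ be the corresponding number on the subspace $\delbar^*A^{p,q+1}(X,E)$. The operator $\delbar$ maps each eigenspace in this subspace isomorphically onto the corresponding eigenspace in $\delbar A^{p,q}(X,E)$. The Hodge decomposition therefore gives $N^{p,j}=h^{p,j}+m^{p,j}+m^{p,j-1}$, with $m^{p,-1}=0$, and hence
\begin{equation}\label{eq:count}
\sum_{j=0}^q(-1)^{q-j}N^{p,j}(E,t)=\chi^{p,q}(E)+m^{p,q}(E,t).
\end{equation}

For $q\le n-1$, let $\mu^{p,q}(E)>0$ be the square root of the least eigenvalue of $\Delta$ on $\delbar^*A^{p,q+1}(X,E)$. This subspace contains the solutions of minimal norm, so $1/\mu^{p,q}(E)$ is the best constant in the $L^2$-estimate for $\delbar\colon A^{p,q}(X,E)\to A^{p,q+1}(X,E)$, and it is attained. Moreover
\begin{equation}\label{eq:mubound}
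\mu^{p,q}(E)\le C
\end{equation}
with $C$ independent of $E$. To see this, fix a scalar $(p,q+1)$-form $v$ supported in a ball with $\delbar^*v\neq0$, and use the test form $\delbar^*v\otimes e$, where $e$ is a parallel unit section of $E$ over the ball.

\subsection{Homotopy equivalences and spectra}\label{section:homotopy}

By a \emph{complex} $(V,d)$ we mean either the de Rham complex of a flat bundle with its $L^2$-product, or a finite-dimensional Hermitian space with an endomorphism of square zero. We ignore gradings. Let $s_k(V,d)$ be the minimum of $1$ and the $k$-th eigenvalue of $(dd^*+d^*d)^{1/2}$, with $s_k(V,d):=1$ if $k>\dim V$. The next lemma is a form of the homotopy invariance of spectra near zero \cite{GS}.

\begin{lemma}\label{lem:GS}
Let $\pi\colon(V,d)\to(V',d')$ and $\iota\colon(V',d')\to(V,d)$ be chain maps of norm at most $2$. Suppose that $\pi\iota=1$ and $1-\iota\pi=dT+Td$, where $\|T\|\le\beta$ and $\beta\ge4$. Then, for all $k$,
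\[
(2\beta)^{-1}s_k(V',d')\le s_k(V,d)\le2\beta\, s_k(V',d').
\]
\end{lemma}

\begin{proof}
Write $|u|$ for the distance from $u$ to $\ker d$. Let $m(t)$ be the largest dimension of a subspace of $V/\ker d$ on which $\|du\|\le t|u|$. By the Hodge decomposition and the min-max principle, $(dd^*+d^*d)^{1/2}$ has exactly $\dim H(V,d)+2m(t)$ eigenvalues in $[0,t]$. Define $m'(t)$ likewise for $V'$.

Suppose that $t\le1/(2\beta)$ and $\|du\|\le t|u|$. From $u=\iota\pi u+dTu+Tdu$ we obtain $|u|\le2|\pi u|+|u|/2$. Hence
\[
|u|\le4|\pi u|,\qquad \|d'\pi u\|\le2t|u|\le8t|\pi u|.
\]
It follows that $m(t)\le m'(8t)$. The same argument for $\iota$, with zero homotopy, gives $m'(t)\le m(8t)$. The two cohomologies have the same dimension. So if one of the numbers $s_k(V,d)$, $s_k(V',d')$ is at most $1/(2\beta)$, the other is at most $8$ times as large. If instead it exceeds $1/(2\beta)$, the other is trivially at most $2\beta$ times as large.
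\end{proof}

\subsection{Perturbed operators on K\"ahler manifolds}\label{section:perturb}

For the rest of \S\ref{section:prelim} the metric $g$ is K\"ahler. For a flat bundle $V$, let $H$ be the projection onto the space $\bH(V)$ of harmonic forms and let $G$ be the Green operator of $\Delta_D$. Put
\[
T:=D^*G,\qquad D^c:=\ai(\delbar-\partial).
\]
The operator $T$ is bounded on $L^2$ and gains one derivative in Sobolev and H\"older spaces. The K\"ahler identities \cite[Chapter VI]{Demailly} are local, so they hold with coefficients in $V$. They say that $\Delta_D=\Delta_{D^c}=2\Delta$ and that $D^c$ anticommutes with $D$ and $D^*$. Together with the Hodge decomposition they give
\begin{gather}
DT+TD=1-H,\qquad T^2=TH=HT=0,\qquad TDT=T,\label{eq:hodge1}\\
D^cT=-TD^c,\qquad HD^c=D^cH=0,\qquad D^cu=0\ \Longrightarrow\ u-Hu\in\im D^c.\label{eq:hodge2}
\end{gather}
All these operators also act on the real space of $\mathfrak u(V)$-valued forms.

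\begin{lemma}\label{lem:perturb}
For each flat bundle $V$ there are $\ve,C>0$ with the following property. Let $a$ be a smooth $\mathfrak u(V)$-valued $1$-form such that $\|a\|_{C^0}\le\ve$, $(D+a)^2=0$ and $D^ca=0$. Put $\xi:=Ha$. Then the endomorphism $Q_\xi e:=H(\xi\wedge e)$ of $\bH(V)$ has square zero, and for all $k$
\[
C^{-1}s_k(\bH(V),Q_\xi)\le s_k(A^\bullet(X,V),D+a)\le C\,s_k(\bH(V),Q_\xi).
\]
\end{lemma}

\begin{proof}
The first step is the homological perturbation lemma \cite{Gugenheim}, whose proof we include. Choose $\ve$ so that the operators $Ta$ and $aT$ have norm at most $1/2$ on $L^2$. Then $1+Ta$ and $1+aT$ have inverses of norm at most $2$. These inverses preserve smooth forms because $T$ gains a derivative. Put
\[
D_a:=D+a,\qquad T_a:=(1+Ta)^{-1}T=T(1+aT)^{-1}.
\]
By (\ref{eq:hodge1}) we have $T_a^2=0$ and $TD_aT=(1+Ta)T$, whence $T_aD_aT_a=T_a$. Therefore
\[
P:=1-D_aT_a-T_aD_a
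\]
is a projection which commutes with $D_a$, and its image is $\{u\mid Tu=0,\ TD_au=0\}$. If $Tu=0$, then $TD_au=(1+Ta)u-Hu$. Hence $H$ maps $\im P$ isomorphically onto $\bH(V)$, with inverse $\iota:=(1+Ta)^{-1}|_{\bH(V)}$. Put
\[
\pi:=HP=H(1-aT_a)=H(1+aT)^{-1}.
\]
Then $\pi\iota=1$ and $\iota\pi=P$. Both $\iota$ and $\pi$ have norm at most $2$, and they are chain maps when $\bH(V)$ is given the differential $HD_a\iota=Ha\iota$. Since $\|T_a\|\le2\|T\|$, Lemma \ref{lem:GS} reduces the proof to showing that $Ha\iota=Q_\xi$.

Let $e\in\bH(V)$ and $u:=\iota e$, so that $(1+Ta)u=e$. The operator $D^c$ anticommutes with both $T$ and $a$, so $(1+Ta)D^cu=0$ and therefore $D^cu=0$. By (\ref{eq:hodge2}) we can write $u=e+D^cy$ and $a=\xi+D^c\phi$. Then
\[
a\wedge u=\xi\wedge e+D^c(\phi u-\xi\wedge y),
\]
and applying $H$ gives $Ha\iota e=Q_\xi e$.
\end{proof}

\subsection{The linear model}\label{section:model}

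Fix $E_0\in\cP_r(X)$ with connection $D$. Let $\bH^1$ be the real vector space of harmonic $\mathfrak u(E_0)$-valued $1$-forms, with norm $|\cdot|$, and consider the closed cone
\[
\cC:=\{\xi\in\bH^1\mid H[\xi,\xi]=0\},\qquad\text{where }[\xi,\xi]=2\,\xi\wedge\xi.
\]
A form $\xi\in\bH^1$ acts on $\widehat E_0$-valued forms, by wedge product on $E_0$ and by the graded commutator on $\End E_0$. Let $Q_\xi$ be this action on $\bH(\widehat E_0)$ followed by $H$. It is linear in $\xi$. For $1\le k\le b(E_0)$, let $\ell_k(\xi)$ be the $k$-th eigenvalue of $(Q_\xi Q_\xi^*+Q_\xi^*Q_\xi)^{1/2}$.

\begin{proposition}\label{prop:model}
There are $\eta>\eta'>0$, a constant $C$, and a map
\[
\Phi\colon\cC_\eta:=\{\xi\in\cC\mid|\xi|\le\eta\}\to\cP_r(X),\qquad\Phi(0)=E_0,
\]
with the following properties.
\begin{enumerate}
\item $\dist(\Phi(\xi),\Phi(\xi'))\le C|\xi-\xi'|$ for all $\xi,\xi'\in\cC_\eta$.
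\item If $\xi\in\cC$, $|\xi|\le\eta'$ and $\dist(\Phi(\xi),E')\le\eta'$, then $E'=\Phi(\xi')$ for some $\xi'\in\cC_\eta$ with $|\xi-\xi'|\le C\,\dist(\Phi(\xi),E')$.
\item For $\xi\in\cC_\eta$ and $k\le b(E_0)$ we have $C^{-1}\ell_k(\xi)\le s_k(\Phi(\xi))\le C\ell_k(\xi)$. Moreover $b(\Phi(\xi))=b(E_0)-2\operatorname{rank}Q_\xi$.
\end{enumerate}
\end{proposition}

\begin{proof}
We follow Kuranishi's construction, as in the theory of \cite{GM}. Let $\mathcal B$ be the Banach space of $\mathfrak u(E_0)$-valued $1$-forms of class $C^{1,1/2}$. The map $\kappa(a):=a+T(a\wedge a)$ is a smooth self-map of $\mathcal B$ whose derivative at $0$ is the identity. For small $\xi\in\bH^1$, let $a(\xi)$ be the unique small solution of $\kappa(a)=\xi$. It is Lipschitz in $\xi$. The equation $a=\xi-T(a\wedge a)$ shows that $a=a(\xi)$ is smooth, $Ha=\xi$ and $D^*a=0$.

By (\ref{eq:hodge2}),
\[
D^ca=T(D^ca\wedge a-a\wedge D^ca).
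\]
Thus $\|D^ca\|\le C\|a\|_{C^0}\|D^ca\|$, and so $D^ca=0$ when $\xi$ is small. Writing $a=\xi+D^c\phi$, we find $a\wedge a=\xi\wedge\xi+D^c(\phi a-\xi\phi)$, and hence $H(a\wedge a)=H(\xi\wedge\xi)$. The curvature $R:=Da+a\wedge a$ equals $(1-DT)(a\wedge a)$, and $D(a\wedge a)=R\wedge a-a\wedge R$. So (\ref{eq:hodge1}) gives
\[
R=H(\xi\wedge\xi)+T(R\wedge a-a\wedge R).
\]
It follows that, for small $\xi$, the connection $D+a(\xi)$ is flat if and only if $\xi\in\cC$. We define $\Phi(\xi):=(E_0,D+a(\xi))$.

Property (1) follows from Lemma \ref{lem:conn}(1). For (3), shrink $\eta$ so that all $\ell_k$ are at most $1$ on $\cC_\eta$, and apply Lemma \ref{lem:perturb} to $V=\widehat E_0$. This is legitimate because the map $\mathfrak u(E_0)\to\mathfrak u(\widehat E_0)$ is a parallel homomorphism of Lie algebras, and so commutes with $H$ and $D^c$. The formula for $b(\Phi(\xi))$ is obtained by counting the vanishing $s_k$.

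To prove (2) we put connections into Coulomb gauge. For $a\in\mathcal B$ and a section $\phi$ of $\mathfrak u(E_0)$ of class $C^{2,1/2}$ with $H\phi=0$, let
\[
a^\phi:=e^{-\phi}ae^\phi+e^{-\phi}De^\phi.
\]
The derivative of $D^*a^\phi$ with respect to $\phi$ at $(a,\phi)=(0,0)$ is $\Delta_D$. This is an isomorphism onto the space of sections of class $C^{0,1/2}$ annihilated by $H$. By the implicit function theorem, for small $a$ there is a unique small $\phi(a)$ with $D^*a^{\phi(a)}=0$, and it depends smoothly on $a$. The map
\[
\Psi(a):=Ha^{\phi(a)}\in\bH^1
\]
is therefore Lipschitz near $0\in\mathcal B$. By uniqueness, $\Psi(a(\xi))=\xi$.

Suppose that $D+a$ is flat and put $a':=a^{\phi(a)}$. Then $Da'=-a'\wedge a'$ and $Ta'=GD^*a'=0$, so
\[
\kappa(a')=a'-TDa'=Ha'+DTa'=\Psi(a).
\]
Hence $a'=a(\Psi(a))$. As $D+a'$ is flat and gauge equivalent to $D+a$, we conclude that $\Psi(a)\in\cC$ and $(E_0,D+a)\cong\Phi(\Psi(a))$.

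Now let $\xi$ and $E'$ be as in (2), with $\eta'$ small. Lemma \ref{lem:conn}(2), applied to $\Phi(\xi)$, represents $E'$ by a connection $D+a(\xi)+e$ with $\|e\|_{\mathcal B}\le C\,\dist(\Phi(\xi),E')$. Here we use that the $C^2$-norms defined by $D$ and by $D+a(\xi)$ are uniformly equivalent, since $a(\xi)$ is bounded in $C^1$. Then $\xi':=\Psi(a(\xi)+e)$ has the required properties.
\end{proof}

\section{Proof of the main results}\label{section:proof}

\subsection{Outline of proof}

Lemma \ref{lem:lip} bounds the small eigenvalues from above. The difficulty is to bound them from below, that is, to find a nearby bundle at which a given small eigenvalue vanishes. A linear model at a single point does not suffice for this. The linear family of matrices $\left(\begin{smallmatrix}x&y\\0&x\end{smallmatrix}\right)$ is singular along $x=0$, but at $y=1$ its least singular value is of order $|x|^2$.

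We exclude such behaviour by using the linear model at every point. By homogeneity, the desired inequality near $E_0$ follows from the same inequality on a sphere in the cone $\cC$. After we discard the directions in which $Q_\xi$ vanishes, the bundles on this sphere have less cohomology than $E_0$, and we can argue by induction. The summand $\End E$ in $\widehat E$ ensures that $\cC$ is invariant in the discarded directions. The outcome, Proposition \ref{prop:key}, concerns all degrees together. We turn it into a statement about spectral gaps, Proposition \ref{prop:gap}, from which both theorems follow.

\subsection{The distance to the jump loci}

Let $\Sigma_k:=\{E\in\cP_r(X)\mid b(E)\ge k\}$. It is the zero set of $s_k$, and so it is closed.

\begin{proposition}\label{prop:key}
Suppose that $g$ is K\"ahler. There is $C_0\ge1$ such that $\dist(E,\Sigma_k)\le C_0\,s_k(E)$ for all $E\in\cP_r(X)$ and all $k\ge1$.
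\end{proposition}

\begin{proof}
Since $s_k\equiv1$ for $k>N_0$, we may fix $k$. Call $E_0$ \emph{good} if the inequality holds, with some constant, on a neighbourhood of $E_0$. On a compact set of good points it holds with a single constant. So it is enough to show that every $E_0$ is good, and we do this by induction on $b(E_0)$.

If $b(E_0)<k$, then $s_k(E_0)>0$ and $E_0$ is good by continuity. Suppose that $b(E_0)\ge k$ and that every $E$ with $b(E)<b(E_0)$ is good. We use Proposition \ref{prop:model} at $E_0$, and put
\[
W:=\{w\in\bH^1\mid Q_w=0\},\qquad\mathcal Z:=\{\xi\in\cC\mid\ell_k(\xi)=0\}.
\]
For $w\in W$ and $\xi\in\bH^1$ we have $H[\xi,w]=H[w,\xi]=Q_w\xi=0$, where $\xi$ is regarded as a harmonic $\End E_0$-valued form. Therefore $\cC+W=\cC$. By the linearity of $Q_\xi$,
\begin{equation}\label{eq:homog}
\ell_k(t\xi+w)=t\,\ell_k(\xi)\qquad(t\ge0,\ w\in W).
\end{equation}
In particular $\mathcal Z$ is a closed cone which contains $W$ and is invariant under translation by $W$. By Proposition \ref{prop:model}(3), a point $\xi\in\cC_\eta$ lies in $\mathcal Z$ if and only if $\Phi(\xi)\in\Sigma_k$.

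We claim that
\begin{equation}\label{eq:cone}
\operatorname{dist}(\xi,\mathcal Z)\le C\,\ell_k(\xi)\qquad\text{for all }\xi\in\cC.
\end{equation}
Both sides vanish on $W$, are invariant under translation by $W$, and are positively homogeneous of degree one. It thus suffices to prove (\ref{eq:cone}) on the compact set
\[
\mathcal K:=\{\xi\in\cC\cap W^\perp\mid|\xi|=\eta'\}.
\]
For $\xi\in\mathcal K$ we have $Q_\xi\ne0$, so $b(\Phi(\xi))<b(E_0)$ and $\Phi(\xi)$ is good. The set $\Phi(\mathcal K)$ is compact. With Proposition \ref{prop:model}(3), this gives a constant $C_1$ such that
\[
\dist(\Phi(\xi),\Sigma_k)\le C_1\ell_k(\xi)\qquad(\xi\in\mathcal K).
\]
If $C_1\ell_k(\xi)>\eta'$, then $\operatorname{dist}(\xi,\mathcal Z)\le|\xi|<C_1\ell_k(\xi)$. Otherwise we choose a point $E'\in\Sigma_k$ nearest to $\Phi(\xi)$; note that $\Sigma_k$ contains $E_0$. By Proposition \ref{prop:model}(2), $E'=\Phi(\xi')$ with $|\xi-\xi'|\le CC_1\ell_k(\xi)$, and necessarily $\xi'\in\mathcal Z$. This proves (\ref{eq:cone}).

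Finally let $E$ be close to $E_0$. Proposition \ref{prop:model}(2), applied at the point $0$, gives $E=\Phi(\xi)$ with $|\xi|\le\eta/2$. Let $\xi'\in\mathcal Z$ be nearest to $\xi$. Since $0\in\mathcal Z$, we have $|\xi'|\le2|\xi|\le\eta$. Hence $\Phi(\xi')\in\Sigma_k$, and
\[
\dist(E,\Sigma_k)\le C|\xi-\xi'|\le C\,\ell_k(\xi)\le C\,s_k(E).
\]
So $E_0$ is good.
\end{proof}

\subsection{Nearby bundles with a spectral gap}

Let $\gap(E)\in(0,1]$ be the least positive number among the $s_k^{p,q}(E)$, for all $p,q,k$.

\begin{lemma}\label{lem:bimero}
Let $\nu\colon Y\to X$ be a bimeromorphic holomorphic map of compact Hermitian manifolds. There is $c\in(0,1]$ such that $\gap(E)\ge c\gap(\nu^*E)$ for all $E\in\cP_r(X)$.
\end{lemma}

\begin{proof}
We may assume that $\sigma:=\gap(E)<1$. There is a $\delbar^*$-exact form $w$ of pure type with $\|w\|=1$ and $\Delta w=\sigma^2w$. The form $v:=\sigma^{-1}\delbar w$ also has norm $1$ and eigenvalue $\sigma^2$. In parallel unitary frames over a fixed finite atlas, $\Delta$ acts componentwise by an operator which does not depend on $E$. Interior elliptic estimates therefore give $\sup|w|+\sup|v|\le C$, with $C$ independent of $E$.

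On $Y$ we can solve $\delbar w_1=\delbar\nu^*w=\sigma\nu^*v$ with
\[
\|w_1\|\le\frac{\sigma\|\nu^*v\|}{\gap(\nu^*E)}\le\frac{C\sigma}{\gap(\nu^*E)}.
\]
Let $w^\sharp$ be the $E^*$-valued form obtained from $w$ by the conjugate-linear Hodge star. It is $\delbar$-exact because $w$ is $\delbar^*$-exact. Since $\nu^*w-w_1$ is $\delbar$-closed, Stokes' theorem gives
\[
1=\int_Xw\wedge w^\sharp=\int_Y\nu^*w\wedge\nu^*w^\sharp=\int_Yw_1\wedge\nu^*w^\sharp\le\frac{C\sigma}{\gap(\nu^*E)}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:gap}
Let $(X,g)$ be as in Theorem \ref{thm:main_1} and let $M\ge1$. There is $B\ge1$ such that, for every $E\in\cP_r(X)$ and $0<\ve<1/B$, one can find $t\in[\ve,B\ve]$ and $E'\in\cP_r(X)$ with
\[
\dist(E,E')\le t\qquad\text{and}\qquad\gap(E')>Mt.
\]
\end{proposition}

\begin{proof}
Suppose first that $g$ is K\"ahler. Put $R:=(2M+L)C_0$, $B:=R^{N_0+1}$ and $t_j:=R^j\ve$. The intervals $(t_j,t_{j+1}]$ with $0\le j\le N_0$ are disjoint and lie in $(0,1)$. By Lemma \ref{lem:lip}, one of them contains none of the numbers $s_k(E)$. Fix such a $j$, let $m$ be the number of indices $k$ with $s_k(E)\le t_j$, and put $t:=C_0t_j$. Then $\ve\le t\le B\ve<1$.

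If $m\ge1$, Proposition \ref{prop:key} provides $E'\in\Sigma_m$ with $\dist(E,E')\le t$. If $m=0$, take $E':=E$. In both cases $s_k(E')=0$ for $k\le m$, while
\[
s_k(E')>t_{j+1}-Lt=2Mt\qquad(k>m).
\]
Since $E'$ is a direct summand of $\widehat{E'}$ and $\Delta_D=2\Delta$, it follows that $\gap(E')>Mt$.

In general, Hironaka's resolution of indeterminacies gives a bimeromorphic holomorphic map $\nu\colon Y\to X$ with $Y$ compact K\"ahler. It induces an isomorphism of fundamental groups, so $\nu^*\colon\cP_r(X)\to\cP_r(Y)$ is a bijective isometry for corresponding generating sets. Apply the K\"ahler case to $Y$ with $M/c$ in place of $M$, and use Lemma \ref{lem:bimero}.
\end{proof}

From now on $B$ is the constant of Proposition \ref{prop:gap} for $M=2L$.

\begin{corollary}\label{cor:round}
For every $E\in\cP_r(X)$ and $0<\ve<1/B$ there are $\tau\ge\ve$ and $E'\in\cP_r(X)$ such that $\dist(E,E')\le B\ve$ and $h^{p,q}(E')=N^{p,q}(E,\tau)$ for all $p,q$.
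\end{corollary}

\begin{proof}
Take $t$ and $E'$ from Proposition \ref{prop:gap} and put $\tau:=Lt$, so that $2\tau<\gap(E')\le1$. If $s_k^{p,q}(E')=0$, then $s_k^{p,q}(E)\le\tau$ by Lemma \ref{lem:lip}. Otherwise $s_k^{p,q}(E')>2\tau$, and hence $s_k^{p,q}(E)>\tau$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main_1}}

Write $\mu:=\mu^{p,q}(E)$ and $Z:=Z^{p,q}(E)$. By \S\ref{section:small}, the theorem is equivalent to
\[
K^{-1}\dist(E,Z)\le\mu\le K\,\dist(E,Z).
\]

We begin with the first inequality. If $\mu\ge1/B$, then $\dist(E,Z)\le2\le2B\mu$. Otherwise apply Corollary \ref{cor:round} with $\ve=\mu$. Since $\tau\ge\mu$, we have $m^{p,q}(E,\tau)\ge1$, and (\ref{eq:count}) gives
\[
\chi^{p,q}(E')=\chi^{p,q}(E)+m^{p,q}(E,\tau)>\chi^{p,q}(E).
\]
Thus $E'\in Z$ and $\dist(E,Z)\le B\mu$.

For the second inequality, (\ref{eq:mubound}) allows us to assume that $Z$ is non-empty, and to consider only those $E'\in Z$ for which $\delta:=\dist(E,E')$ satisfies $2(N_0+1)L\delta<1$. By Lemma \ref{lem:lip}, one of the intervals
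\[
(2iL\delta,\ (2i+2)L\delta],\qquad 0\le i\le N_0,
\]
contains none of the numbers $s_k^{p,j}(E)$. Let $t$ be its midpoint. These numbers change by at most $L\delta$ from $E$ to $E'$, so $N^{p,j}(E,t)=N^{p,j}(E',t)$ for all $j$. By (\ref{eq:count}),
\[
m^{p,q}(E,t)=\chi^{p,q}(E')-\chi^{p,q}(E)+m^{p,q}(E',t)\ge1.
\]
Hence $\mu\le t\le(2N_0+1)L\delta$. Taking the infimum over $E'$ completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:main_2}}

Put $s:=s_k^{p,q}(E)$. The function $s_k^{p,q}$ is $L$-Lipschitz, is at most $1$, and vanishes exactly on $S_k^{p,q}$. Hence $s\le L\,\dist(E,S_k^{p,q})$.

Conversely, we show that $\dist(E,S_k^{p,q})\le2Bs$. This is clear if $s=0$ or $s\ge1/B$. In the remaining case, Corollary \ref{cor:round} with $\ve=s$ gives a bundle $E'$ with $\dist(E,E')\le Bs$ and $h^{p,q}(E')=N^{p,q}(E,\tau)\ge k$. Squaring the two inequalities proves the theorem. \qed

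\subsection{Proof of Corollary \ref{cor:ueda}}

We trace the \v{C}ech--Dolbeault isomorphism with $L^2$-norms, as is done in lowest degree in \cite{HK,HKM}. Let $C^{a,b}$ be the space of \v{C}ech $a$-cochains of square-integrable $E$-valued $(p,b)$-forms, on which $\delta$ and $\delbar$ commute. Each intersection $U_{j_0\cdots j_a}$ is a bounded pseudoconvex open set in a chart, and $E$ has a parallel unitary frame on it. So, by \cite[Theorem 2.2.3]{Hor}, every $\delbar$-closed element of $C^{a,b}$ with $b\ge1$ has a $\delbar$-primitive whose norm is at most $C$ times its own. Here and below, $C$ is independent of $E$.

Put $f_0:=\mathfrak f$. Given a smooth $f_i\in C^{q+1-i,i}$ with $i\le q$ and $\delta f_i=\delbar f_i=0$, contraction with a fixed partition of unity gives $e_i\in C^{q-i,i}$ with $\delta e_i=f_i$. Put $f_{i+1}:=\delbar e_i$. Then $\delta f_{i+1}=\delbar f_{i+1}=0$ and $\|e_i\|+\|f_{i+1}\|\le C\|f_i\|$. The last cochain $f_{q+1}$ is a global $(p,q+1)$-form. Up to sign it represents the class of $\mathfrak f$, so it is $\delbar$-exact. Let $u$ be the solution of $\delbar u=f_{q+1}$ given by Theorem \ref{thm:main_1}.

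The cochain $c_q:=e_q-u$ satisfies $\delbar c_q=0$ and $\delta c_q=f_q$. Suppose that $i\ge1$ and that $c_i\in C^{q-i,i}$ satisfies $\delbar c_i=0$ and $\delta c_i=f_i$. Solve $\delbar w=c_i$ with $\|w\|\le C\|c_i\|$, and put $c_{i-1}:=e_{i-1}-\delta w$. Then $\delbar c_{i-1}=0$ and $\delta c_{i-1}=f_{i-1}$. We arrive at a holomorphic cochain $\mathfrak g:=c_0$ with $\delta\mathfrak g=\mathfrak f$. Since $\dist\le2$, it satisfies
\[
\dist(E,Z^{p,q}(E))\,\|\mathfrak g\|\le C\|\mathfrak f\|.
\]
The mean value inequality in parallel frames now gives the estimate on $\{U_j^*\}$. For $q=0$ and $x\in U_j$, choose $k$ with $x\in U_k^*$ and use $|\mathfrak g_j(x)|\le|\mathfrak g_k(x)|+|\mathfrak f_{jk}(x)|$. \qed

\subsection{Proof of Corollary \ref{cor:torsion}}

Let $r=1$. Only finitely many of the loci $S_k^{p,q}$ are non-empty. By \cite[Corollary 1.4]{Wang2}, each of them is a finite union of sets $F_0\otimes\mathcal T$, where $F_0$ has finite order and $\mathcal T$ is a subtorus of the compact abelian Lie group $\cP_1(X)$. Each $\mathcal T$ is the common kernel of finitely many continuous characters $\theta\colon\cP_1(X)\to{\rm U}(1)$, and these are Lipschitz.

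Suppose that $F$ has order $m$ and $F\notin F_0\otimes\mathcal T$. For one of these characters, $\theta(F)/\theta(F_0)$ is a non-trivial root of unity of order at most $Cm$. As $\theta$ is constant on $F_0\otimes\mathcal T$, we obtain $\dist(F,F_0\otimes\mathcal T)\ge1/(Cm)$. If $\lambda_k^{p,q}(F)>0$, then $F\notin S_k^{p,q}$, and so Theorem \ref{thm:main_2} gives $\lambda_k^{p,q}(F)\ge c/m^2$.

For the last assertion, decompose the forms on the cover under the Galois group. The summands are spaces of $F$-valued forms on $X$ with $F^{\otimes m}\cong\bI_X$, and the decomposition is compatible with the Laplacians. \qed

\section{Examples}\label{section:examples}

We use the standard fact that a holomorphic section of a flat bundle on a compact complex manifold is parallel. It follows from the maximum principle applied to the squared norm of the section.

\subsection{Ricci-flat manifolds}\label{section:ricci}

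Let $g$ be K\"ahler and Ricci-flat, and let $r=1$. By the Bochner formula, every holomorphic $p$-form with values in a flat line bundle $F$ is parallel. A non-zero such form gives a line in $\bigwedge^pT^*_{X,*}$ on which the holonomy acts by the inverse of the monodromy of $F$. Lines belonging to distinct characters are independent, so $S_1^{p,0}$ has at most $\binom np$ points. For $F\notin S_1^{p,0}$ we have $Z^{p,0}(F)=S_1^{p,0}$, and Theorem \ref{thm:main_1} gives the sharp estimate
\[
\|u\|\le\frac{K}{\dist(F,S_1^{p,0})}\,\|\delbar u\|\qquad(u\in A^{p,0}(X,F)).
\]
In a small punctured neighbourhood of $\bI_X$ we have $\dist(F,S_1^{p,0})\ge\dist(F,\bI_X)$, and we recover \cite[Theorem 1.2]{HK}.

It is asked in \cite[\S 4.2.2]{HK} whether this neighbourhood can be enlarged to ${\rm Pic}^0(X)$. It cannot. Let $X=(C_1\times C_2)/G$ be a hyperelliptic surface, where the finite group $G$ acts on the elliptic curve $C_1$ by translations and $C_2/G\cong\mathbb P^1$. The canonical bundle $K_X$ is the flat bundle associated with a non-trivial character of $G$. It is therefore pulled back from a flat line bundle on the elliptic curve $C_1/G$, and so it lies in ${\rm Pic}^0(X)$. We have $S_1^{2,0}=\{K_X^{-1}\}$. By Theorem \ref{thm:main_1}(2), the best constant for $(2,0)$-forms blows up as $F$ tends to $K_X^{-1}\ne\bI_X$.

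\subsection{Counterexamples to further generalisations}

\subsubsection{General compact complex manifolds}

In contrast with the result of \cite{HKM} for sections, the estimate for $(1,0)$-forms fails outside the class of manifolds that we consider. No fixed power of the distance restores it in all dimensions.

\begin{proposition}\label{prop:nil}
For every $n\ge2$ there are a compact Hermitian manifold $X$ of dimension $n$ and flat line bundles $F_t\ne\bI_X$, for small $t>0$, such that $F_t\to\bI_X$ as $t\to0$, $Z^{1,0}(F_t)=\{\bI_X\}$, and
\[
\mu^{1,0}(F_t)\le C\,\dist(F_t,\bI_X)^n.
\]
\end{proposition}

\begin{proof}
The structure equations
\[
d\varphi_1=0,\qquad d\varphi_j=\overline{\varphi_1}\wedge\varphi_{j-1}\quad(2\le j\le n)
\]
define a nilpotent real Lie algebra of dimension $2n$ with rational structure constants. They also define an integrable complex structure on it, for which the $\varphi_j$ have type $(1,0)$. By Mal'cev's theorem, the corresponding simply connected group has a cocompact lattice. Let $X$ be the quotient, with the metric for which the $\varphi_j$ are orthonormal. For $n=2$ this is a primary Kodaira surface.

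The spans of $\varphi_1,\dots,\varphi_j$ filter $\Omega^1_X$ by holomorphic subbundles with trivial successive quotients. Hence $h^{1,0}(F)=0$ for every flat line bundle $F\neq\bI_X$, while $h^{1,0}(\bI_X)\ge1$. So $Z^{1,0}(F)=\{\bI_X\}$ for such $F$.

Let $F_t$ be the trivial Hermitian line bundle with the flat connection $d+t(\overline{\varphi_1}-\varphi_1)$. The closed form ${\rm Im}\,\varphi_1$ vanishes nowhere, so it is not exact. Therefore $\dist(F_t,\bI_X)$ is comparable to $t$ for small $t>0$. The form $u_t:=\sum_{j=1}^n(-t)^{j-1}\varphi_j$ satisfies
\[
(\delbar+t\,\overline{\varphi_1}\wedge)\,u_t=-(-t)^n\,\overline{\varphi_1}\wedge\varphi_n,
\]
and $\|u_t\|\ge\|\varphi_1\|$. Since $h^{1,0}(F_t)=0$, we conclude that $\mu^{1,0}(F_t)\le Ct^n$.
\end{proof}

\subsubsection{Dependence on the rank}

\begin{proposition}\label{prop:rank}
There are a projective manifold $X$, a number $\delta>0$, and flat bundles $E_N$ on $X$ of growing rank, such that $\lambda_1^{0,0}(E_N)\to0$ while $\dist(E_N,S_1^{0,0})\ge\delta$ for all large $N$. In particular, the constants in Theorems \ref{thm:main_1} and \ref{thm:main_2} cannot be chosen independently of $r$.
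\end{proposition}

\begin{proof}
By Campana \cite{Campana} and Carlson and Toledo \cite{CT}, for $m\ge4$ some lattice in the real Heisenberg group $\mathcal H$ of dimension $2m+1$ is the fundamental group of a projective manifold $X$. Passing to a finite cover, we may assume that it is the standard lattice $\Gamma$. This is generated by $x_1,\dots,x_m,y_1,\dots,y_m,z$, with $x_iy_ix_i^{-1}y_i^{-1}=z$ and all other pairs of generators commuting. A change of generating set changes $\dist$ by a factor which is bounded independently of $r$, so we may use these generators.

Let $E_N$ be given by the representation $\rho_N$ on $\ell^2((\mathbb Z/N)^m)$ with
\[
(\rho_N(x_i)f)(k)=f(k+e_i),\qquad(\rho_N(y_i)f)(k)=e^{2\pi\ai k_i/N}f(k),\qquad\rho_N(z)=e^{2\pi\ai/N}.
\]
Let $f_N$ be the normalised indicator function of $\{0,\dots,\lfloor\sqrt N\rfloor\}^m$. Then $\|\rho_N(\gamma)f_N-f_N\|\to0$ for every $\gamma\in\Gamma$. With $\psi$ as in the proof of Lemma \ref{lem:conn}, the formula
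\[
u_N(x):=\sum_\gamma\psi(\gamma^{-1}x)\rho_N(\gamma)f_N
\]
defines a section of $E_N$, and $u_N-f_N$ tends to $0$ in $C^1$ on compact subsets of $\widetilde X$. Hence $\lambda_1^{0,0}(E_N)\to0$.

It remains to show that no representation close to $\rho_N$ has an invariant vector. Let $\rho$ be a finite-dimensional unitary representation of $\Gamma$ with $\|\rho(z)-1\|\le1/2$. Write $\rho(z)=\exp(2\pi\ai\,\Theta_\rho)$ using the power series of the logarithm. Then $\Theta_\rho$ is Hermitian and commutes with $\rho(\Gamma)$. Let $\mathcal Z_{\mathcal H}=\{z^t\mid t\in\mathbb R\}$ be the centre of $\mathcal H$, and extend $\rho$ to $\Gamma\mathcal Z_{\mathcal H}$ by $\rho(z^t):=\exp(2\pi\ai\,t\Theta_\rho)$. Let $V_\rho$ be the associated vector bundle on the torus $\mathcal H/\Gamma\mathcal Z_{\mathcal H}\cong\mathbb R^{2m}/\mathbb Z^{2m}$.

A right-invariant $1$-form on $\mathcal H$ which restricts to $dt$ on the centre is a connection on the principal bundle $\mathcal H\to\mathcal H/\Gamma\mathcal Z_{\mathcal H}$. Its curvature is a translation-invariant symplectic form $\omega_0$. The induced connection on $V_\rho$ has curvature $2\pi\ai\,\Theta_\rho\,\omega_0$. Since $[\omega_0]^2\ne0$, the Chern character of $V_\rho$ determines $\tr\Theta_\rho$ and $\tr\Theta_\rho^2$.

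Now let $N$ be large, and let $\rho$ have the same rank as $\rho_N$ and be within $\delta\le1/4$ of it on the generators. Then $\|\Theta_\rho-\Theta_{\rho_N}\|\le C\delta$. Fix finitely many local sections of the principal bundle, whose domains cover the torus and whose transition functions have relatively compact images. The resulting transition functions of $V_\rho$ and $V_{\rho_N}$ differ by at most $C\delta$ in operator norm, with $C$ independent of $N$. Gluing the local identity maps with a partition of unity gives a bundle map $V_{\rho_N}\to V_\rho$ which is within $C\delta$ of the identity in each trivialisation. If $\delta$ is fixed with $C\delta<1$, this map is an isomorphism. Since $\Theta_{\rho_N}=1/N$, it follows that
\[
\tr(\Theta_\rho-1/N)^2=\tr(\Theta_{\rho_N}-1/N)^2=0.
\]
Thus $\rho(z)=e^{2\pi\ai/N}$, and $\rho$ has no non-zero invariant vector. Its flat bundle therefore has no non-zero holomorphic section, and $\dist(E_N,S_1^{0,0})\ge\delta$.

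Finally, $h^{0,0}(E_N)=0$, so $Z^{0,0}(E_N)=S_1^{0,0}$ and $\mu^{0,0}(E_N)^2=\lambda_1^{0,0}(E_N)$. The example thus applies to both theorems.
\end{proof}

\end{document}
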